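\documentclass[11pt,twoside]{amsart}
\usepackage{latexsym,amssymb,amsmath}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\p}{\mathfrak{p}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\vn}{\mathrm{v}}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}

\title{Short proofs for the v-number of edge ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jaramillo and Villarreal gave a combinatorial formula for the v-number
of an edge ideal and proved that the v-number of a vertex decomposable
complex is at most its regularity. We give short self-contained proofs.
The regularity bound comes from the Koszul complex and the long exact
sequence of Tor, and holds for all shellable complexes, pure or not. We
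also reprove their theorems on $W_2$ graphs and on the second symbolic
power.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Fix a field $K$, a set of variables $V=\{t_1,\ldots,t_s\}$, and the
standard graded ring $S=K[V]$. For $A\subset V$ put
$t_A=\prod_{t_i\in A}t_i$. A \textit{clutter} $\C$ on $V$ is a family of
pairwise incomparable nonempty subsets of $V$, its \textit{edges}, and
its \textit{edge ideal} $I=I(\C)$ is generated by the monomials $t_e$
with $e$ an edge. The v-\textit{number} of $I$, which originates in
coding theory \cite{CSTVV}, is
$$
\vn(I)=\min\{d\geq 0\mid (I\colon f)\mbox{ is prime for some }f\in S_d\}.
$$
We allow $d=0$, so that prime ideals have v-number $0$, as in
\cite[Section~3]{JV}.

Jaramillo and Villarreal \cite{JV} began the systematic study of this
invariant for edge ideals. Their introduction announces six theorems.
The central ones are a formula for $\vn(I)$ and an upper bound for it in
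terms of the regularity. We take the bound as the main theorem, but we
prove all six in full generality, using no result of \cite{JV}.

A set $A\subset V$ is \textit{stable} if it contains no edge. The stable
sets are the faces of the \textit{independence complex} $\Delta_\C$, and
their largest size is $\beta_0(\C)=\dim(S/I)$. The \textit{minimal
vertex covers} are the complements of the facets of $\Delta_\C$. For a
stable set $A$, let $N_\C(A)$ consist of the vertices $x$ for which
$A\cup\{x\}$ is not stable. Write $\mathcal{F}_\C$ for the set of facets
of $\Delta_\C$, and $\mathcal{A}_\C$ for the set of stable $A$ such that
$N_\C(A)$ is a minimal vertex cover. A face is \textit{free} if exactly
one facet contains it; in particular facets are free.

The first result is \cite[Theorem~3.5]{JV}. Its reading in terms of free
faces is due to Civan \cite{Civan}. We prove that form directly from the
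prime decomposition of $I$.

\medskip
\noindent\textbf{Theorem~\ref{formula}.} \textit{The family
$\mathcal{A}_\C$ consists of the free faces of $\Delta_\C$. In
particular $\mathcal{F}_\C\subset\mathcal{A}_\C$. Moreover,
$\vn(I(\C))=\min\{|A|\colon A\in\mathcal{A}_\C\}$.}
\medskip

The main theorem is \cite[Theorem~3.13]{JV} for vertex decomposable
complexes. The definitions are recalled in Section~\ref{prelim}.

\medskip
\noindent\textbf{Theorem~\ref{main}.} \textit{If $\Delta_\C$ is vertex
decomposable, or more generally shellable, then}
$$
\vn(I(\C))\leq\reg(S/I(\C)).
$$

The proof in \cite{JV} combines the additivity of the v-number and a
comparison of $\vn(I)$ with $\vn(I\colon t_i)$ with a recursion for the
regularity due to H\`a and Woodroofe \cite[Theorem~1.5]{HW}. That
recursion carries most of the difficulty. Its proof uses Hochster's
formula for links, a Mayer--Vietoris argument, and the Cohen--Macaulay
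property of the pure skeleta of a sequentially Cohen--Macaulay complex.
For shellable complexes the bound could also be extracted from Terai's
duality theorem \cite{Terai} and the Betti numbers of ideals with linear
quotients \cite{SV}. Our proof needs none of these tools.

The closest earlier argument is that of N\'u\~nez-Betancourt, Pitones
and Villarreal \cite[Theorem~4.4]{NPV}. They treat \textit{pure}
shellable complexes, in the language of the regularity index, by
applying local cohomology to the filtration that a shelling defines
(this filtration goes back to Dress \cite{Dress}). Their proof relies on
the Cohen--Macaulay property, which nonpure complexes lack. What we add
is a way around this. We discard the facets that are smaller than the
last one, exhibit a nonzero Tor class in the resulting quotient of
$S/I$, and observe that this class comes from $S/I$. The facets can be
discarded for the same reason that the rearrangement lemma of Bj\"orner
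and Wachs holds \cite[Section~2]{BW1}.

Now let $G$ be a graph. It is \textit{well-covered} if all its maximal
stable sets have the same size. It is in the class $W_2$ if it has at
least two vertices and every pair of disjoint, possibly empty, stable
sets extends to a pair of disjoint stable sets of size $\beta_0(G)$. The
next statement contains \cite[Theorems~4.3 and~4.5]{JV}, whose proofs
use results of Levit and Mandrescu on $1$-well-covered graphs \cite{LM}.
An extension to $2$-pure complexes is given in \cite{KMT}. We argue from
the definition of $W_2$.

\medskip
\noindent\textbf{Theorem~\ref{w2}.} \textit{For a graph $G$ with at
least two vertices the following are equivalent: {\rm(a)} $G$ is in
$W_2$; {\rm(b)} $G$ is well-covered and $\mathcal{F}_G=\mathcal{A}_G$;
{\rm(c)} $\vn(I(G))=\dim(S/I(G))$.}
\medskip

The graph $G$ is \textit{edge-critical} if
$\beta_0(G\setminus e)>\beta_0(G)$ for each edge $e$. The
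\textit{second symbolic power} $I^{(2)}$ is the intersection of the
squares of the minimal primes of $I$. The two parts of the last result
are \cite[Theorems~4.8 and~4.19]{JV}.

\medskip
\noindent\textbf{Theorem~\ref{symbolic}.} \textit{Let $G$ be a graph. If
$I(G)^{(2)}$ is Cohen--Macaulay, then $G$ is edge-critical. The converse
holds when $\beta_0(G)=2$.}
\medskip

In \cite{JV} these are deduced from the Cohen--Macaulay criteria of
Hoang, Minh and Trung \cite{HMT} and of Minh and Trung \cite{MT}. We
replace both criteria by the computation of one colon ideal. This
computation, and the filtration used for the converse, are taken from
Seyed Fakhari \cite[Section~4]{SF}, who used them to bound the depth of
$S/I(G)^{(2)}$.

For background on monomial ideals and Stanley--Reisner rings see
\cite{HH}.

\section{Preliminaries}\label{prelim}

This section fixes notation and collects known facts.

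Let $\Delta$ be a simplicial complex whose vertices lie in $V$. For
$F\subset V$ let $\p_F$ be the prime ideal generated by $V\setminus F$.
A polynomial lies outside $\p_F$ exactly when one of its monomials has
support in $F$. The Stanley--Reisner ideal of $\Delta$ is
$I_\Delta=\bigcap_F\p_F$, where $F$ runs over the facets, and
$I(\C)=I_{\Delta_\C}$. As each $\p_F$ is prime, for $f\in S$ we have
\begin{equation}\label{colon}
(I_\Delta\colon f)=\bigcap_{F\text{ facet},\ f\notin\p_F}\p_F .
\end{equation}

We abbreviate $\Tor_i^S(M,K)$ to $\Tor_i(M)$. The \textit{regularity} of
a graded module $M$ is $\reg(M)=\max\{j-i\mid\Tor_i(M)_j\neq0\}$. The
Koszul complex on $V\setminus F$ gives
\begin{equation}\label{koszul}
\Tor_i(S/\p_F)=0\ \mbox{ for }i>c,\qquad \Tor_c(S/\p_F)=K(-c),
\qquad\mbox{where }c=s-|F|.
\end{equation}

The \textit{deletion} of a vertex $x$ of $\Delta$ consists of the faces
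avoiding $x$, and its \textit{link} consists of those among them whose
union with $x$ is a face. The complex $\Delta$ is \textit{vertex
decomposable} if it is a simplex (possibly $\{\emptyset\}$), or if it
has a vertex $x$ whose link and deletion are vertex decomposable and
such that all facets of the deletion are facets of $\Delta$.

A \textit{shelling} of $\Delta$ is an ordering $F_1,\ldots,F_m$ of its
facets, together with subsets $R_j\subset F_j$, such that for all $j$
and all $A\subset F_j$,
\begin{equation}\label{shelling}
A\mbox{ lies in none of }F_1,\ldots,F_{j-1}
\quad\Longleftrightarrow\quad R_j\subset A .
\end{equation}
This is one of the usual forms of the definition \cite[Section~2]{BW1}.
Purity is not required. The following lemma is due to Provan and Billera
\cite{PB} in the pure case and to Bj\"orner and Wachs \cite{BW2} in
general. We include its proof.

\begin{lemma}\label{vd}
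A vertex decomposable complex has a shelling.
\end{lemma}

\begin{proof}
For a simplex take $R_1=\emptyset$. Otherwise choose $x$ as in the
definition. By induction the deletion has a shelling $(F_j,R_j)$ and the
link has a shelling $(F'_k,R'_k)$. The facets of $\Delta$ are the $F_j$
and the $F'_k\cup\{x\}$. List them in this order, with the subsets $R_j$
and $R'_k\cup\{x\}$. Only the facets of the second kind need checking,
so let $A\subset F'_k\cup\{x\}$. If $x\notin A$, then $A$ lies in some
$F_j$, and both sides of (\ref{shelling}) fail. If $x\in A$, then
(\ref{shelling}) is the same condition for $A\setminus\{x\}$ in the
link.
\end{proof}

The remaining facts are needed only for Theorem~\ref{symbolic}.

\begin{lemma}\label{known}
The following hold.
\begin{enumerate}
\item[\rm(a)] {\rm\cite[Corollary~1.3]{Rauf}} If $J$ is a monomial ideal
and $u\notin J$ is a monomial, then
$\depth(S/(J\colon u))\geq\depth(S/J)$.
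\item[\rm(b)] {\rm\cite[Lemma~9.1.12]{HH}} If $S/I_\Delta$ is
Cohen--Macaulay of dimension $d$, then all facets of $\Delta$ have size
$d$, and any two are joined by a sequence of facets in which consecutive
members share $d-1$ vertices.
\item[\rm(c)] {\rm(Reisner's criterion \cite[Theorem~8.1.6]{HH})} If
$\Delta$ is connected and $1$-dimensional, then $\depth(S/I_\Delta)=2$.
\end{enumerate}
\end{lemma}

\section{The v-number and the regularity of a squarefree monomial ideal}

We keep the notation of Sections~\ref{intro} and~\ref{prelim}.

\begin{theorem}\label{formula}
The family $\mathcal{A}_\C$ consists of the free faces of $\Delta_\C$.
In particular $\mathcal{F}_\C\subset\mathcal{A}_\C$. Moreover,
$\vn(I(\C))=\min\{|A|\colon A\in\mathcal{A}_\C\}$.
\end{theorem}

\begin{proof}
If $A$ is stable, then $V\setminus N_\C(A)$ is the union of the facets
containing $A$. This union is itself a facet exactly when $A$ is free,
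which proves the first assertion.

The primes $\p_F$ are pairwise incomparable, so by (\ref{colon}) the
ideal $(I\colon f)$ is prime if and only if $f\notin\p_F$ for exactly
one facet $F$. This holds for $f=t_A$ when $A$ is free. Conversely, if
it holds for $f\in S_d$, then some monomial of $f$ has its support $A$
in $F$ and in no other facet. So $A$ is free and $|A|\leq d$.
\end{proof}

\begin{theorem}\label{main}
Let $\Delta$ be a vertex decomposable, or more generally a shellable,
simplicial complex and let $I=I_\Delta$. Then $\vn(I)\leq\reg(S/I)$.
\end{theorem}

\begin{proof}
By Lemma~\ref{vd} there is a shelling $(F_j,R_j)_{1\leq j\leq m}$. Put
$r=|R_m|$ and $c=s-|F_m|$. The only facet containing $R_m$ is $F_m$, so
$(I\colon t_{R_m})=\p_{F_m}$ by (\ref{colon}), and $\vn(I)\leq r$. It
remains to show that $\Tor_c(S/I)_{c+r}\neq0$.

Call a facet \textit{large} if it has at least $|F_m|$ vertices. Let
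$J_j$ be the intersection of the $\p_{F_i}$ with $F_i$ large and
$i\leq j$, where $J_0=S$. Thus $J_j=J_{j-1}$ unless $F_j$ is large.

Let $F_j$ be large. For $x\in R_j$, the set $F_j\setminus\{x\}$ lies in
an earlier facet. That facet is not contained in $F_j$, so it has at
least $|F_j|$ vertices and is large too. Hence (\ref{shelling}) remains
true when only the large facets are counted. In other words, the
monomials in $J_{j-1}\setminus J_j$ are those whose support $A$
satisfies $R_j\subset A\subset F_j$. So multiplication by $t_{R_j}$ is
an isomorphism
$$
(S/\p_{F_j})(-|R_j|)\ \simeq\ J_{j-1}/J_j .
$$

By (\ref{koszul}), $\Tor_{c+1}$ vanishes on all the modules
$J_{j-1}/J_j$, and therefore on $S/J_{m-1}$. The exact sequence
$$
0\longrightarrow (S/\p_{F_m})(-r)\xrightarrow{\ t_{R_m}\ }S/J_m
\longrightarrow S/J_{m-1}\longrightarrow0
$$
now shows that its first map induces an injection
$K(-c-r)\rightarrow\Tor_c(S/J_m)$. That map factors through $S/I$,
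because $t_{R_m}\p_{F_m}\subset I\subset J_m$. Hence
$\Tor_c(S/I)_{c+r}\neq0$.
\end{proof}

\section{$W_2$ graphs, edge-critical graphs and the symbolic square}

In this section $G$ is a graph on $V$, and we write $I=I(G)$,
$\Delta=\Delta_G$ and $\beta_0=\beta_0(G)$.

\begin{theorem}\label{w2}
For a graph $G$ with at least two vertices the following are equivalent.
\begin{enumerate}
\item[\rm(a)] $G$ is in $W_2$.
\item[\rm(b)] $G$ is well-covered and $\mathcal{F}_G=\mathcal{A}_G$.
\item[\rm(c)] $\vn(I)=\dim(S/I)$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem~\ref{formula}, each of (b) and (c) says that every free face
of $\Delta$ has size $\beta_0$. We show that (a) says the same.

Assume (a), and let $A$ be a free face with facet $F$. Extend $A$ and
$F\setminus A$ to disjoint stable sets of size $\beta_0$. The first of
these must be $F$. Hence $F\setminus A=\emptyset$ and $|A|=\beta_0$.

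Conversely, assume that all free faces have size $\beta_0$. Extend two
given disjoint stable sets to disjoint stable sets $A$, $B$ with
$|A|+|B|$ as large as possible. Every vertex outside $A$ with no
neighbor in $A$ belongs to $B$, since otherwise it could be added to
$A$. These vertices are therefore pairwise nonadjacent, and together
with $A$ they form a stable set. This set contains every stable superset
of $A$, so $A$ is free and $|A|=\beta_0$. By symmetry $|B|=\beta_0$.
\end{proof}

For an edge $e$ of $G$, let $\Gamma_e$ be the complex generated by the
facets of $\Delta$ that meet $e$. No facet $F$ contains $e$, so
$(\p_F^2\colon t_e)$ equals $\p_F$ if $F$ meets $e$, and equals $S$
otherwise. Intersecting over all facets, we get the following form of
\cite[Lemma~4.1]{SF}:
\begin{equation}\label{gamma}
(I^{(2)}\colon t_e)=I_{\Gamma_e}.
\end{equation}

\begin{theorem}\label{symbolic}
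If $I(G)^{(2)}$ is Cohen--Macaulay, then $G$ is edge-critical. The
converse holds when $\beta_0(G)=2$.
\end{theorem}

\begin{proof}
Let $I^{(2)}$ be Cohen--Macaulay and let $e=\{x,y\}$ be an edge. By
(\ref{gamma}) and Lemma~\ref{known}(a), the ring $S/I_{\Gamma_e}$ has
depth at least $\beta_0$, so it is Cohen--Macaulay of dimension
$\beta_0$. Each facet of $\Gamma_e$ contains exactly one of $x$, $y$,
and both kinds occur. By Lemma~\ref{known}(b), two facets of different
kinds share a set $A$ of $\beta_0-1$ vertices. These facets are
$A\cup\{x\}$ and $A\cup\{y\}$. Then $A\cup e$ is a stable set of
$G\setminus e$ of size $\beta_0+1$.

Now let $G$ be edge-critical with $\beta_0=2$, and regard $\Delta$ as a
graph. For each edge $e$ of $G$ there is a stable set of $G\setminus e$
of size $3$, and it must contain $e$. So the two ends of $e$ have a
common neighbor $w_e$ in $\Delta$. In particular $\Delta$ is connected.
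List the edges of $G$ as $e_1,\ldots,e_q$ and put
$L_k=I^{(2)}+(t_{e_1},\ldots,t_{e_k})$, so that
$$
I^{(2)}=L_0\subset L_1\subset\cdots\subset L_q=I\subset S .
$$
For $e=e_k$, the quotient $L_k/L_{k-1}$ is a shift of
$S/(L_{k-1}\colon t_e)$, and (\ref{gamma}) gives
$$
(L_{k-1}\colon t_e)=I_{\Gamma_e}+(t_{e_l\setminus e}\mid l<k).
$$
If $e_l$ is disjoint from $e$, then $t_{e_l}\in I\subset I_{\Gamma_e}$.
Otherwise $e_l\setminus e$ is a single vertex, adjacent in $G$ to an end
of $e$ and hence different from $w_e$. Thus $(L_{k-1}\colon t_e)$ is the
Stanley--Reisner ideal of an induced subgraph of $\Gamma_e$ that
contains $w_e$ and both ends of $e$. This subgraph is connected, because
each of its other vertices is joined to an end of $e$. By
Lemma~\ref{known}(c), the modules $L_k/L_{k-1}$ and $S/I$ all have depth
$2$. Hence $\depth(S/I^{(2)})\geq2=\dim(S/I^{(2)})$.
\end{proof}

\section{Examples}

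The first example shows why the small facets are discarded in the proof
of Theorem~\ref{main}.

\begin{example}
Let $s=4$ and $I=(t_1t_3,\,t_2t_3,\,t_2t_4,\,t_3t_4)$. The independence
complex has the shelling
$$
F_1=\{t_1,t_2\},\ F_2=\{t_3\},\ F_3=\{t_1,t_4\},\qquad
R_1=\emptyset,\ R_2=\{t_3\},\ R_3=\{t_4\},
$$
so $c=2$ and $r=1$. The complex generated by $F_1$ and $F_2$ is
disconnected, and $\Tor_3$ of its Stanley--Reisner ring is not zero.
After $F_2$ is discarded we have $J_2=(t_3,t_4)$, $J_3=(t_3,t_2t_4)$ and
$\Tor_3(S/J_2)=0$. The proof then gives $\Tor_2(S/I)_3\neq0$.
\end{example}

\begin{example}
Shellability cannot be replaced by the Cohen--Macaulay property in
Theorem~\ref{main}. Jaramillo and Villarreal \cite[Section~5]{JV} found
a graph on $11$ vertices that is Cohen--Macaulay over $\mathbb{Q}$ and
has $\vn(I)=3$ and $\reg(S/I)=2$ over that field.
\end{example}

\end{document}
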